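\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newenvironment{pf}[1][Proof]{\par\noindent\textbf{#1.} }{\unskip\ $\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\title{Special and residually finite diagram groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois determined when the Squier complex $S(\cP,w)$ of a semigroup presentation is special, in which case the diagram group $D(\cP,w)$ embeds into a right-angled Artin group. He conjectured that such an embedding exists as soon as $D(\cP,w)$ does not contain $\Z\wr\Z$. We observe that the group $\Z\bullet\Z$ of Guba and Sapir is a counterexample, and we prove that there is no further obstruction: a diagram group embeds into a right-angled Artin group if and only if it contains neither $\Z\wr\Z$ nor $\Z\bullet\Z$. The morphism defined by the hyperplanes of $S(\cP,w)$ is then injective, whether or not this complex is special. We also prove that a diagram group is residually finite if and only if it contains none of four explicit groups. Neither result requires any finiteness assumption, and neither list can be shortened.
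\end{abstract}

\tableofcontents

\section{Introduction}

A semigroup presentation $\cP=\langle\Sigma\mid\mathcal{R}\rangle$ and a word $w\in\Sigma^+$ define a cube complex $S(\cP,w)$, the \emph{Squier complex}, which records all the ways of rewriting $w$. Its fundamental group is the \emph{diagram group} $D(\cP,w)$ \cite{GS97}. Farley proved that Squier complexes are nonpositively curved \cite{Far}, so that the theory of special cube complexes of Haglund and Wise \cite{HW} may be brought to bear on them.

\begin{question}\label{mainq}
Which diagram groups are fundamental groups of special cube complexes, or equivalently embed into right-angled Artin groups?
\end{question}

Here and below, cube complexes need not be compact, and the graphs defining right-angled Artin groups and graph products need not be finite.

The question was raised by Genevois \cite{Gen18}, who found a necessary and sufficient condition on $\cP$ and $w$ for the complex $S(\cP,w)$ itself to be special \cite[Theorem 1.2]{Gen18}. Let $A(\cP,w)$ be the right-angled Artin group with one generator for each hyperplane of $S(\cP,w)$, two generators commuting when the hyperplanes cross. Reading the hyperplanes met by a loop gives a morphism
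\[ \Phi : D(\cP,w)\to A(\cP,w), \]
which is injective when $S(\cP,w)$ is special. For Question~\ref{mainq} this is only a sufficient condition, and it depends on the presentation: even $\Z$ has a Squier complex which is not special. Genevois conjectured that a diagram group embeds into a right-angled Artin group if and only if it does not contain $\Z\wr\Z$ \cite[Conjecture 6.1]{Gen18}, and he suggested that the injectivity of $\Phi$ depends only on the abstract group.

The conjecture has to be corrected. The diagram group
\[ \Z\bullet\Z=\langle a,b,t \mid [a,t^nbt^{-n}]=1,\ n\geq 0\rangle \]
of \cite[Section 8]{GS97} does not contain $\Z\wr\Z$, but it is not residually finite, because the non-trivial element $[a,t^{-1}bt]$ dies in every finite quotient. (An embedding of this group into $\F_2\times\F_2$ is claimed in \cite[Example 3.17]{Gen18} and \cite[Section 2.4]{Gen25}; see Example~\ref{bullet}.) Our main result is that this accounts for all the counterexamples. Call $(a,p,b)$ a \emph{pumping triple} if $a,p,b\in\Sigma^+$ satisfy $w=ab$, $a=ap$ and $b=pb$ modulo $\cP$. As usual, $\epsilon(u)$ is the trivial diagram on the word $u$, and $+$ places diagrams side by side.

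\begin{thm}\label{mainRAAG}
Let $\cP$ be a semigroup presentation and $w$ a base word. The following assertions are equivalent:
\begin{itemize}
\item[$(i)$] $D(\cP,w)$ embeds into a right-angled Artin group;
\item[$(ii)$] $\Phi: D(\cP,w)\to A(\cP,w)$ is injective;
\item[$(iii)$] $D(\cP,w)$ contains neither $\Z\wr\Z$ nor $\Z\bullet\Z$;
\item[$(iv)$] for every pumping triple $(a,p,b)$, we have $D(\cP,ap)=D(\cP,a)+\epsilon(p)$ or $D(\cP,pb)=\epsilon(p)+D(\cP,b)$.
\end{itemize}
\end{thm}

In particular, the injectivity of $\Phi$ is an algebraic invariant. In fact, so is its kernel.

\begin{thm}\label{mainuniversal}
Every morphism from $D(\cP,w)$ to a right-angled Artin group vanishes on $\ker\Phi$.
\end{thm}

One reason for studying specialness is that it implies residual finiteness and, for finitely generated groups, linearity. It is not necessary for either, as $\Z\wr\Z$ shows, and \cite[Question 6.2]{Gen18} asks whether excluding Thompson's group $F$ is enough. It is not, and our method gives the exact condition. The statement involves one more group,
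\[ M=\langle a,b,t \mid [a,t^nat^{-n}]=[a,t^nbt^{-n}]=1,\ n\geq 0\rangle. \]
We write $\Z^{(I)}$ for the free abelian group on a set $I$.

\begin{thm}\label{mainRF}
Let $\cP$ be a semigroup presentation and $w$ a base word. The following assertions are equivalent:
\begin{itemize}
\item[$(i)$] $D(\cP,w)$ is residually finite;
\item[$(ii)$] $D(\cP,w)$ embeds into a graph product of groups of the form $\Z^{(I)}\wr\Z$;
\item[$(iii)$] $D(\cP,w)$ contains none of $\Z\bullet\Z$, $M$, $\F_2\wr\Z$ and $(\Z\wr\Z)\wr\Z$;
\item[$(iv)$] for every pumping triple $(a,p,b)$, the subgroups $D(\cP,ap)+\epsilon(b)$ and $\epsilon(a)+D(\cP,pb)$ of $D(\cP,apb)$ commute elementwise.
\end{itemize}
\end{thm}

The four groups in $(iii)$ are diagram groups, and none of them embeds into another (Proposition~\ref{minimal}). The next statement is the only one which depends on the preprint \cite{BN}.

\begin{cor}
A finitely generated diagram group is linear over $\mathbb{C}$ if and only if it is residually finite.
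\end{cor}

\begin{pf}
Finitely generated linear groups are residually finite by Mal'cev's theorem. Conversely, by Theorem~\ref{mainRF}, a finitely generated residually finite diagram group embeds into a graph product of finitely many groups $\Z^n\wr\Z$. These are linear over $\mathbb{C}$, and a graph product of finitely many groups linear over $\mathbb{C}$ is linear over $\mathbb{C}$ \cite{BN}.
\end{pf}

The proofs use the action of $D(\cP,w)$ on the \emph{$2$-tree} of Guba and Sapir \cite{GS06a}. Pumping triples are the directed cycles of the quotient complex, and they are responsible for all the pathologies of hyperplanes. We remove these pathologies by formally inverting the edges which lie on directed cycles. This enlarges the Squier complex, and the main point is to extend a given morphism of $D(\cP,w)$ to the larger fundamental group.

The paper is organized as follows. Section 2 describes the $2$-tree. In Section 3 we construct the embeddings and prove Theorem~\ref{mainuniversal}. In Section 4 we find the forbidden subgroups and complete the proofs of Theorems~\ref{mainRAAG} and~\ref{mainRF}. Section 5 contains two questions.

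\section{Preliminaries}

\textbf{2.1. Graph products and trees.} The \emph{graph product} of a family of groups indexed by the vertices of a simplicial graph is their free product modulo the relations saying that adjacent groups commute. Each induced subgraph defines a retract, so the following facts reduce to the case of finite graphs.
\begin{itemize}
\item A graph product of residually finite groups is residually finite \cite{Gre}. This applies to right-angled Artin groups, and to graph products of the groups $\Z^{(I)}\wr\Z$, which are residually finite \cite{Gru}.
\item Two elements of a right-angled Artin group either commute or generate a free group of rank two \cite{Bau}.
\item The centralizer of a non-trivial element $z$ of a right-angled Artin group has a free abelian direct factor containing $z$ \cite{Serv}. So $z$ is not in the commutator subgroup of its centralizer.
\end{itemize}

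The group $\Z\bullet\Z$ is the semidirect product of $\langle t\rangle$ with a normal right-angled Artin group on the generators $a_i=t^iat^{-i}$ and $b_j=t^jbt^{-j}$, whose edges join $a_i$ to $b_j$ for $i\leq j$. The same holds for $M$, with the $a_i$ pairwise adjacent in addition. The next argument is classical for wreath products \cite{Gru}; see \cite{Nee} for the residual finiteness of such semidirect products in general.

\begin{lemma}\label{finite}
Let $g,h,t$ be elements of a residually finite group. If $g$ commutes with $t^nht^{-n}$ for all $n\geq1$, then $g$ commutes with $h$. Consequently, none of $\Z\bullet\Z$, $M$, $\F_2\wr\Z$ and $(\Z\wr\Z)\wr\Z$ is residually finite.
\end{lemma}

\begin{pf}
The image of $t$ in a finite quotient has finite order, whence the first assertion. For the first two groups, take $g=a_0$ and $h=b_{-1}$. For the last two, take non-commuting elements $g,h$ in the same factor of the base.
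\end{pf}

We need a standard ping-pong lemma, as in \cite{Kob}.

\begin{lemma}\label{pingpong}
For each vertex $i$ of a graph $\Lambda$, let $g_i$ be a permutation of a set $X$ and $P_i\subset X$ a subset such that $g_i^kP_i^c\subset P_i$ for all $k\neq0$. Suppose that some $\gamma\in X$ lies in no $P_i$, that $[g_i,g_j]=1$ and $g_jP_i=P_i$ for adjacent $i,j$, and that $P_i\cap P_j=\emptyset$ for distinct non-adjacent $i,j$. Then the $g_i$ generate a copy of the right-angled Artin group $A(\Lambda)$, with these standard generators.
\end{lemma}

\begin{pf}
Write a non-trivial element of $A(\Lambda)$ with as few syllables as possible, and let $g=g_i^kg_j^l\cdots$ be its image. Then $g\gamma\in P_i$, by induction on the number of syllables. This is clear for one syllable. If $i,j$ are not adjacent, use $P_j\subset P_i^c$. If they are, exchange the first two syllables and use $g_jP_i=P_i$.
\end{pf}

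We also use three standard facts on groups acting on trees without inversions (see \cite{Ser}). A finitely generated group of elliptic elements fixes a vertex. If there is a hyperbolic element, the union of the axes is the unique minimal invariant subtree. If an end is fixed, the elliptic elements form the kernel of a morphism to $\Z$.

\medskip
\textbf{2.2. The $2$-tree.} From now on, we fix $\cP=\langle\Sigma\mid\mathcal{R}\rangle$ and $w\in\Sigma^+$, and set $G=D(\cP,w)$. We make the usual assumption that $\mathcal{R}$ never contains both $u=u'$ and $u'=u$; in particular the two members of a relation are distinct. The vertices of $S(\cP,w)$ are the words equal to $w$ modulo $\cP$. Its edges are the applications $(a,u\to u',b)$ of a relation, where $a$ and $b$ may be empty, and its cubes are the families of applications to disjoint subwords. Its universal cover is CAT(0) \cite{Far}, and $G$ is torsion-free \cite{GS97}.

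The complex $T$ below is the universal $2$-cover of \cite[Sections 7 and 8]{GS06a}. We prove the properties that we need.

A \emph{directed $2$-complex} is a directed graph with a set of \emph{cells}. Each cell has two \emph{sides}, which are non-trivial directed paths with the same endpoints. In such a complex, \emph{path} always means directed path. We write $\iota(q)$ and $\tau(q)$ for the initial and terminal vertices of a path or cell $q$, a vertex being a trivial path. An \emph{extension} along a non-trivial path $q$ adds a path $q'$ from $\iota(q)$ to $\tau(q)$, whose edges and interior vertices are new, together with a cell whose sides are $q$ and $q'$. We say that this cell \emph{creates} the new edges and vertices. A \emph{$2$-tree} is a complex obtained from a directed segment, its \emph{root}, by a well-ordered sequence of extensions.

The vertices of a $2$-tree are partially ordered: $x\leq y$ if there is a path from $x$ to $y$. An extension does not change the order on the old vertices, and the endpoints $\iota,\tau$ of the root are the least and greatest elements. A path from $\iota$ to $\tau$ is \emph{full}. We say that $q$ lies \emph{before} $q'$, and $q'$ \emph{after} $q$, if $\tau(q)\leq\iota(q')$. For $x\leq y$, let $X[x,y]$ be the cube complex whose vertices are the paths from $x$ to $y$, whose edges replace one side of a cell by the other, and whose cubes are the families of disjoint replacements.

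\begin{lemma}\label{twotree}
In a $2$-tree, every $X[x,y]$ is connected and simply connected. Moreover, if $x_i\leq y_j$ for $i,j\in\{1,2\}$, then there is a vertex $z$ with $x_i\leq z\leq y_j$ for all $i,j$.
\end{lemma}

\begin{pf}
Both properties hold for the root and pass to increasing unions, so we consider a single extension along $q$. If $x,y$ are old, then $X[x,y]$ is unchanged, or a copy of $X[x,\iota(q)]\times X[\tau(q),y]\times[0,1]$ is glued to it along one end. If only $x$ is new, then $X[x,y]\simeq X[\tau(q),y]$, and symmetrically if only $y$ is new. If both are new, $X[x,y]$ is a point.

For the second property, if $y_1,y_2$ are old, replace each new $x_i$ by $\tau(q)$. Argue symmetrically if $x_1,x_2$ are old. Otherwise we may suppose that $x_1$ and $y_1$ are new. Then $x_2\leq y_1$ forces $x_2$ to be comparable with $x_1$, and we take for $z$ the larger of the two.
\end{pf}

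Start from a root labelled by $w$. For each path labelled by a member $u$ of a relation, with other member $u'$, extend along this path with a new side labelled $u'$, unless such a cell is already present. Repeating this countably many times gives a labelled $2$-tree $T$ in which each relation applies to each occurrence of its members through exactly one cell. Thus, if a non-trivial path from $x$ to $y$ has label $u$, reading labels gives a covering $X[x,y]\to S(\cP,u)$, which is universal by Lemma~\ref{twotree}. In particular $X=X[\iota,\tau]$ is the universal cover of $S(\cP,w)$, and $G$ is its group of deck transformations.

The group $G$ acts on $T$, preserving labels. Indeed, given a vertex or an edge $z$ and a full path $\gamma$ through $z$, let $gz$ be the vertex or edge in the same position on $g\gamma$. This does not depend on $\gamma$, because $X[\iota,\iota(z)]\times X[\tau(z),\tau]$ is connected. Cells are treated in the same way. The same argument identifies $T$ with the complex built from the label of any other full path, so any full path may be taken as the root. Note that $G$ acts simply transitively on the full paths with a given label.

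By the same connectedness, the hyperplanes of $X$ are the cells of $T$. Two of them are transverse if and only if one lies before the other. We regard halfspaces as sets of full paths, and recall that two hyperplanes are transverse if and only if the four intersections of their halfspaces are non-empty. An element fixing a cell fixes each of its sides, since their labels differ, and so preserves its two halfspaces.

For $x\leq y$, let $G[x,y]$ be the subgroup of the elements fixing some path from $\iota$ to $x$ and some path from $y$ to $\tau$. They act trivially on the coverings $X[\iota,x]$ and $X[y,\tau]$, so they fix everything before $x$ or after $y$. If $x,y$ cut a full path into pieces labelled $a,u,b$, then $G[x,y]$ is the deck group of $X[x,y]$, and it corresponds to the subgroup $\epsilon(a)+D(\cP,u)+\epsilon(b)$ of $D(\cP,aub)\simeq G$. Therefore the pointwise stabilizer of a chain $\iota=x_0\leq\cdots\leq x_n=\tau$ is
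\begin{equation}\label{product}
G[x_0,x_1]\times\cdots\times G[x_{n-1},x_n].
\end{equation}
We abbreviate $G_x^-=G[\iota,x]$ and $G_x^+=G[x,\tau]$.

Given a connected subgraph $Y$ of $X$, let $T_Y\subset T$ be the union of the full paths in $Y$ and of the cells dual to the edges of $Y$.

\begin{lemma}\label{subtree}
The complex $T_Y$ is a $2$-tree, and $T$ is obtained from it by extensions. In particular, its order is the one induced from $T$.
\end{lemma}

\begin{pf}
Take the root in $Y$. If $T_Y$ contains a cell, it contains both its sides. Suppose that $T_Y$ contains a vertex or edge $z$ created by a cell $c$. At the stage where $c$ is added, some full path through $z$ is joined to the root by crossing the hyperplane $c$ exactly once. The full paths through $z$ are joined to each other without crossing $c$. Hence $c$ separates all of them from the root, so $Y$ crosses $c$, that is, $c\subset T_Y$. It follows that the extensions belonging to $T_Y$ can be performed first.
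\end{pf}

Given $t\in G$ and finitely many vertices of $T$, choose a finite connected subgraph of $X$ containing full paths through these vertices and a pair $\gamma,t\gamma$, and let $Y$ be the union of its $\langle t\rangle$-translates. Then $T_Y$ is $t$-invariant, contains the given vertices, and has finitely many $\langle t\rangle$-orbits of vertices and edges. We call it a \emph{$t$-cofinite subtree}.

\medskip
\textbf{2.3. Components.} The following is a geometric form of the decomposition of spherical diagrams in \cite[Section 15]{GS97}. An element $f\neq1$ is \emph{simple}, with \emph{endpoints} $x<y$, if $f\in G[x,y]$ and $f$ fixes no vertex strictly between $x$ and $y$. We then write $\iota(f)=x$ and $\tau(f)=y$, and use the words before and after accordingly.

\begin{lemma}\label{components}
Every $g\in G$ is a product $f_1\cdots f_n$ of simple elements, each lying before the next. This decomposition is unique, endpoints included. A vertex or an edge is fixed by $g$ if and only if it lies before or after each $f_i$.
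\end{lemma}

\begin{pf}
A $g$-cofinite subtree $T_0$ contains finitely many fixed vertices. Choose a maximal chain $\iota=x_0<\cdots<x_m=\tau$ among them, and let $f_1,\ldots,f_n$ be the non-trivial factors of $g$ in \eqref{product}. The full paths of $T_0$ through all the $x_j$ span a $g$-invariant graph $Y$, which is connected by Lemma~\ref{twotree} applied to $T_0$.

Fix $f_i\in G[x_{j-1},x_j]$. We claim that each vertex or edge $z$ fixed by $g$ lies before $x_{j-1}$ or after $x_j$. For a vertex of $T_Y$, this follows from maximality. An edge of $T_Y$ violating the claim would therefore join $x_{j-1}$ to $x_j$, forcing $f_i=1$. We continue by induction along the extensions leading from $T_Y$ to $T$. Let $c$ be the cell creating $z$. The new side of a cell outside $T_Y$ is the one belonging to the halfspace which does not contain $Y$, so $gc$ creates $gz=z$. Hence $gc=c$, and $g$ fixes the old side of $c$. By induction, each edge of this side lies before $x_{j-1}$ or after $x_j$. No vertex does both, so the whole side lies before $x_{j-1}$ or after $x_j$, and so does $z$.

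The claim shows that the $f_i$ are simple, and it gives the last assertion, whose converse direction is clear. Let $g=f'_1\cdots f'_r$ be another decomposition. The endpoints of the $f'_k$, together with $\iota$ and $\tau$, form a chain of fixed vertices, so each $f_i$ lies between two consecutive terms of this chain. By \eqref{product}, each $f_k'$ is the product of the $f_i$ lying between its endpoints, and there are no other $f_i$. Since $f'_k$ fixes the endpoints of these $f_i$, there is exactly one of them, and it has the same endpoints as $f'_k$.
\end{pf}

We call the $f_i$ the \emph{components} of $g$.

\begin{cor}\label{comp}
Let $g\in G$.
\begin{itemize}
\item[$(1)$] We have $g\in G[x,y]$ if and only if all its components lie after $x$ and before $y$.
\item[$(2)$] An element commuting with $g$ commutes with its components and fixes their endpoints.
\item[$(3)$] If two simple elements commute, then one lies before the other or they have the same endpoints.
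\item[$(4)$] For $k\neq0$, the elements $g$ and $g^k$ fix the same vertices and edges.
\end{itemize}
\end{cor}

\begin{pf}
For (1), apply the lemma to the successive edges of fixed paths from $\iota$ to $x$ and from $y$ to $\tau$. Point (2) follows from uniqueness. In (3), each element fixes the endpoints of the other. So, if neither lies before the other, each lies between the endpoints of the other. For (4), let $f$ be simple. It fixes the endpoints of the components of $f^k\neq1$, so $f^k$ is simple with the same endpoints as $f$. Hence the components of $g^k$ are the $k$th powers of those of $g$, with the same endpoints.
\end{pf}

\textbf{2.4. Cuts.} The next construction is in the spirit of the splitting along left hyperplanes in \cite[Section 5]{Gen18}. A \emph{cut} is an upward closed set $V$ of vertices of $T$ with $\tau\in V$ and $\iota\notin V$. An edge or a cell is \emph{crossing} if it starts outside $V$ and ends in $V$. Each full path, and each side of a crossing cell, contains exactly one crossing edge. Let $\cT_V$ be the graph whose vertices are the crossing edges and whose edges are the crossing cells.

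The graph $\cT_V$ is a tree, because each extension either leaves it unchanged or adds a pendant edge. The stabilizer of $V$ acts on it without inversions. If $x\leq y$, $x\notin V$ and $y\in V$, the crossing edges and cells lying between $x$ and $y$ form a non-empty subtree $\cT_V[x,y]$, since $X[x,y]$ is connected. Finally, the full paths whose crossing edge lies in a given half-tree bounded by $c$ form a halfspace of $X$ bounded by $c$.

\medskip
\textbf{2.5. Lines and classes.} A \emph{line} is a pair $(v,t)$, where $v$ is a vertex of $T$ and $t\in G$ satisfies $v<tv$. We always write $v_n=t^nv$. The vertices $v_0,v_1$ cut a full path through them into pieces whose labels form a pumping triple. Conversely, let $(a,p,b)$ be a pumping triple, and let $v<v'$ cut a full path into pieces labelled $a,p,b$. Each of $v,v'$ cuts some full path into pieces labelled $a,b$, so $v'=tv$ for some $t\in G$. Therefore the conditions $(iv)$ of Theorems~\ref{mainRAAG} and~\ref{mainRF} become respectively:
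\begin{itemize}
\item[(S)] for every line, $G^-_{v_0}=G^-_{v_1}$ or $G^+_{v_0}=G^+_{v_1}$;
\item[(C)] for every line, $[G^-_{v_1},G^+_{v_0}]=1$.
\end{itemize}
By \eqref{product}, condition (S) implies (C), and it also implies that $G[v_0,v_1]=1$ for every line. In general, the groups $G[v_n,v_{n+1}]$ generate their direct sum, so
\begin{equation}\label{wreath}
\langle G[v_0,v_1],t\rangle\simeq G[v_0,v_1]\wr\Z.
\end{equation}

Let $K$ be the directed $2$-complex $T/G$. A path of $K$ lifts to $T$ with any prescribed lift of one of its vertices. Any two lifts are in the same $G$-orbit, since they extend to full paths with the same label. Thus the vertices of $S(\cP,w)$ are the full paths of $K$. Its oriented edges are the triples $(a,c,b)$, where $c$ is an oriented cell of $K$ and $a,b$ are paths from $\iota$ to $\iota(c)$ and from $\tau(c)$ to $\tau$. Its hyperplanes are the cells of $K$, and two of them cross if and only if some path leads from the end of one to the start of the other. This is the description given in \cite[Section 3.1]{Gen18}.

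A \emph{class} is a strongly connected component of the directed graph underlying $K$. Classes are partially ordered by the existence of paths, and $[o]$ denotes the class of a vertex $o$. An edge or a cell of $K$ is \emph{inner} if its endpoints are in the same class, and \emph{outer} otherwise. The sides of an inner cell consist of inner edges, while each side of an outer cell contains an outer edge. If two vertices $y<y'$ of $T$ lie over the same class, then $y'\leq ty$ for some $t\in G$, and $(y,t)$ is a line.

For each class $C$, we fix a connected component $\tilde C$ of its preimage in the $1$-skeleton of $T$, and we let $H_C$ be its stabilizer. The subgroups
\[ A_C=\langle G_y^-\mid y\in\tilde C\rangle \quad\text{and}\quad B_C=\langle G_y^+\mid y\in\tilde C\rangle \]
are normal subgroups of $H_C$.

\section{Embeddings into graph products}

\subsection{Inverting the inner edges}

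A \emph{route} is an edge-path of $K$ which may follow inner edges in either direction, but follows outer edges only forwards. Routes are considered up to free reduction. So a route has the form $q_0e_1q_1\cdots e_kq_k$, where the $e_i$ are outer edges and the $q_i$ lie in a strictly increasing sequence of classes. In particular, no outer edge occurs twice.

Let $\hat S$ be the following square complex. Its vertices are the routes from $\iota$ to $\tau$. If $c$ is a cell of $K$ oriented from its side $u$ to its side $u'$, and $a,b$ are routes such that $aub$ is a vertex, there is an edge $(a,c,b)$ from $aub$ to $au'b$. Its inverse is $(a,\bar c,b)$, where $\bar c$ is $c$ with the opposite orientation. Each composable tuple $(a,c,b,d,b')$ gives a square, saying that the two cells $c$ and $d$ may be applied in either order. The complex $\hat S$ contains the $2$-skeleton of $S(\cP,w)$. We shall label its oriented edges in two ways, by $\sigma$ and $\Psi$, and extend the labels multiplicatively to edge-paths.

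For each class $C$ and each vertex $o\in C$, choose a lift $\tilde o\in\tilde C$. For each edge $e$ of $K$ from $o$ to $o'$, choose a lift $\tilde e$ starting at $\tilde o$ and an element $g_e\in G$ with $\tau(\tilde e)=g_e\tilde o'$. Extend $e\mapsto g_e$ multiplicatively to routes. By concatenating translates of the $\tilde e$, each route $r$ from $o$ to $o'$ gets a preferred lift $\tilde r$ from $\tilde o$ to $g_r\tilde o'$. If $r$ lies in the class $C$, then $g_r\in H_C$.

Let $c$ be a cell from $o$ to $o'$, oriented from $u$ to $u'$. The path $\tilde u$ is a side of a unique lift of $c$; let $u^*$ be the other side. Since $\tilde u'$ and $u^*$ are lifts of $u'$ starting at $\tilde o$, they extend to full paths with the same label and the same part before $\tilde o$. So some $k_c\in G^+_{\tilde o}$ sends $\tilde u'$ to $u^*$. Then $g_u^{-1}k_cg_{u'}$ fixes $\tilde o'$, and so belongs to $G^-_{\tilde o'}\times G^+_{\tilde o'}$. We are free to multiply $k_c$ on the right by any element of $g_{u'}G^+_{\tilde o'}g_{u'}^{-1}$, so we may arrange that
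\begin{equation}\label{km}
k_cg_{u'}=g_um_c,\qquad k_c\in G^+_{\tilde o},\quad m_c\in G^-_{\tilde o'}.
\end{equation}
We do this for one orientation of each cell, and set $k_{\bar c}=k_c^{-1}$ and $m_{\bar c}=m_c^{-1}$; then \eqref{km} holds for both orientations. Define
\[ \sigma(a,c,b)=g_ak_cg_a^{-1}\in G. \]
Suppose that $a,b$ are paths. The lift to $X$ of the edge $(a,c,b)$ which starts at $\widetilde{aub}$ ends at $\tilde a\cdot g_au^*\cdot g_ag_u\tilde b$. This is the image of $\widetilde{au'b}$ under $\sigma(a,c,b)$, because $\sigma(a,c,b)$ fixes $\tilde a$ and $m_c$ fixes $\tilde b$. Consequently, on the loops of $S(\cP,w)$ based at $w$, the labelling $\sigma$ is the usual isomorphism $\pi_1(S(\cP,w),w)\to G$ given by the base point $\tilde w$. We identify the two groups in this way.

\begin{definition}
A morphism $\rho$ defined on $G$ is \emph{balanced} if, for every line, $\rho(G^+_{v_0})$ and $\rho(G^+_{v_1})$ have the same centralizer in $\rho(G)$.
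\end{definition}

Since $t^nG^+_{v_0}t^{-n}\leq G^+_{v_1}$ for $n\geq1$, Lemma~\ref{finite} shows that every morphism to a residually finite group is balanced.

\begin{lemma}\label{cocycle}
If $\rho$ is balanced, then $\rho(A_C)$ commutes with $\rho(B_C)$ for every class $C$, and $\rho\sigma$ is trivial on the boundary of every square of $\hat S$.
\end{lemma}

\begin{pf}
The centralizer of $\rho(G_y^+)$ in $\rho(G)$ contains $\rho(G_y^-)$ and increases with $y$. It is the same at the two ends $y<y'$ of a lift of an inner edge, because $y'\leq ty$ for some $t$. Hence $\rho(G_x^-)$ commutes with $\rho(G_y^+)$ whenever a lift of a route leads from $x$ to $y$. This gives the first assertion.

Consider a square $(a,c,b,d,b')$, with $c$ oriented from $u$ to $u'$, and set $k=g_bk_dg_b^{-1}$. After conjugation by $g_a$, the labels of the two ways around the square are, by \eqref{km},
\[ k_c\cdot g_{u'}kg_{u'}^{-1}=g_u\,m_ck\,g_{u'}^{-1}\quad\text{and}\quad g_ukg_u^{-1}\cdot k_c=g_u\,km_c\,g_{u'}^{-1}. \]
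If $\tilde b$ leads from $x$ to $y$, then $m_c\in G_x^-$ and $k\in G_y^+$, so their images under $\rho$ commute.
\end{pf}

We turn to the second labelling. For each class $C$, choose a normal subgroup $N_C$ of $H_C$ containing $A_CB_C$, and set
\[ Q_C=H_C/N_C,\qquad W_C=\Z^{(I_C)}\wr Q_C, \]
where $I_C$ is the set of inner cells of $C$. The base of $W_C$ is the free $\Z[Q_C]$-module on generators $x_c$, $c\in I_C$. To each outer cell $c$, associate an infinite cyclic group $\langle x_c\rangle$. In both cases, $x_{\bar c}=x_c^{-1}$. Let $W$ be the graph product of the groups $W_C$ and of the groups $\langle x_c\rangle$ with $c$ outer, where the adjacent pairs are:
\begin{itemize}
\item $W_C$ and $W_{C'}$ when $C<C'$;
\item $W_C$ and $\langle x_c\rangle$ when $C\leq[\iota(c)]$ or $[\tau(c)]\leq C$;
\item $\langle x_c\rangle$ and $\langle x_d\rangle$ when $[\tau(c)]\leq[\iota(d)]$.
\end{itemize}
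For a route $r=q_0e_1\cdots e_kq_k$ ending in the class $C$, let $\chi(r)$ be the image of $g_{q_k}$ in $Q_C$. By \eqref{km}, the two sides of an inner cell have the same image under $\chi$. For $c$ oriented from $u$ to $u'$, define
\[ \Psi(a,c,b)=\begin{cases}\chi(a)\,x_c\,\chi(a)^{-1} & \text{if $c$ is inner},\\ x_c\,\chi(u)\chi(u')^{-1} & \text{if $c$ is outer}.\end{cases} \]

Inverse edges have inverse labels. Let us check that $\Psi$ is trivial on the boundary of a square $(a,c,b,d,b')$. The two edges using $c$ have the same label. Set $C=[\tau(c)]$. Unless $d$ is an inner cell of $C$, the two edges using $d$ also have the same label, and it commutes with the former by the definition of $W$. The same holds if $c$ and $d$ are both inner cells of $C$, because the base of $W_C$ is abelian. In the remaining case, $c$ is outer and $b$ lies in $C$. Then $x_c$ commutes with $W_C$, and $\chi(u)\chi(u')^{-1}$ conjugates $\Psi(au'b,d,b')$ to $\Psi(aub,d,b')$, as required.

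Thus $\Psi$ induces a morphism $\Psi:G\to W$. If $N_C=H_C$ for every $C$, then $W=A(\cP,w)$ and $\Psi=\Phi$.

\subsection{Comparing kernels}

\begin{prop}\label{kernel}
Let $\rho$ be a balanced morphism which vanishes on $A_C\cap[B_C,N_C]$ for every class $C$. Then $\ker\Psi\leq\ker\rho$.
\end{prop}

\begin{pf}
We prove that every loop $\lambda$ of $\hat S$ with $\Psi(\lambda)=1$ satisfies $\rho\sigma(\lambda)=1$. Both labels are invariant under homotopy. Call an edge of $\hat S$ an inner or outer \emph{move} according to its cell. We argue by induction on the number of outer moves in $\lambda$.

\emph{Loops without outer moves.} The outer edges of the route do not change along $\lambda$, and moves in different classes can be exchanged across squares. So $\lambda$ is homotopic to a product of loops, one for each class visited by the route. The corresponding groups $W_C$ generate their direct product, so we may suppose that all the moves are in a single class $C$.

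The vertices of $\lambda$ are then $ar_ib$, $0\leq i\leq n$, where $r_i$ is the part of the route lying in $C$ and $r_n=r_0$. Write the $i$th move as $(aq_i,c_i,q_i'b)$. Then $\sigma(\lambda)$ is conjugate to
\[ s=s_1\cdots s_n,\qquad\text{where}\quad s_i=g_{q_i}k_{c_i}g_{q_i}^{-1}\in B_C. \]
By \eqref{km}, we have $s_i\equiv g_{r_{i-1}}g_{r_i}^{-1}$ modulo $A_C$, so $s\in A_C$. On the other hand, $B_C/[B_C,N_C]$ is a $\Z[Q_C]$-module. The image of $s$ in it is the image of $\Psi(\lambda)$ under the morphism of modules defined by $x_c\mapsto k_c$, so it is trivial. Hence $s\in A_C\cap[B_C,N_C]$ and $\rho(s)=1$.

\emph{Loops with an outer move.} For an outer cell $c$, let $L_c\leq W$ be generated by the vertex groups adjacent to $\langle x_c\rangle$. Then $W$ is an HNN extension of the subgroup generated by the vertex groups other than $\langle x_c\rangle$, with stable letter $x_c$ centralizing $L_c$. Note that $Q_{[\tau(c)]}\leq L_c$. By Britton's lemma, $\lambda$ has a subpath $E\pi E'$, where the moves $E,E'$ use opposite outer cells $c,\bar c$ and $\Psi(\pi)\in L_c$. Choose a shortest such subpath, over all $c$. Every outer cell $d$ used by $\pi$ satisfies $x_d\in L_c$, since otherwise Britton's lemma for $x_d$ would give a shorter subpath inside $\pi$.

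Let $c$ be oriented towards its side $u'=q_0e_1q_1\cdots e_kq_k$, where $k\geq1$. The initial vertex of $\pi$ has the form
\begin{equation}\label{form}
r\,e_1q_1\cdots q_{k-1}e_k\,r'.
\end{equation}
A move of $\pi$ uses a cell $d$ such that $[\tau(d)]\leq[\iota(c)]$, or such that $[\tau(c)]\leq[\iota(d)]$, or which is inner in the class of one of $q_1,\ldots,q_{k-1}$. Indeed, moves of these three kinds change the route only before $e_1$, only after $e_k$, or only between two consecutive $e_i$, so that $e_1,\ldots,e_k$ remain consecutive outer edges throughout $\pi$. Moves of different kinds can be exchanged across squares. We may therefore suppose that $\pi=\pi_0\pi_1$, where $\pi_0$ consists of all the moves of the third kind.

Since $E'$ can be applied at the end of $\pi$, the routes between the $e_i$ return to $q_1,\ldots,q_{k-1}$, so $\pi_0$ is a loop. We have $\Psi(\pi_1)\in L_c$, hence $\Psi(\pi_0)\in L_c$. But $\Psi(\pi_0)$ is a product of elements of vertex groups not adjacent to $\langle x_c\rangle$, so $\Psi(\pi_0)=1$. By the first part of the proof, deleting $\pi_0$ changes neither $\Psi(\lambda)$ nor $\rho\sigma(\lambda)$.

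Every vertex of $\pi_1$ has the form \eqref{form}. Exactly one move using $c$ ends at such a vertex, namely $(rq_0^{-1},c,q_k^{-1}r')$; this is where the inverses of inner edges are needed. This move spans a square with every move of the first two kinds. For instance, a move of the first kind is $(a,d,b\,e_1q_1\cdots e_kr')$, and the square is $(a,d,bq_0^{-1},c,q_k^{-1}r')$. So we can slide $E$ along $\pi_1$ until it cancels with $E'$. The resulting loop has two fewer outer moves, which completes the induction.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{mainuniversal}]
Take $N_C=H_C$ for all $C$, so that $\Psi=\Phi$. A morphism $\rho$ to a right-angled Artin group is balanced. Let $z\in\rho(A_C\cap[B_C,H_C])$. It belongs to $\rho(A_C)\cap\rho(B_C)$, which is normal in $\rho(H_C)$ and abelian by Lemma~\ref{cocycle}. For every $h\in\rho(H_C)$, the group $\langle z,h\rangle$ is therefore metabelian, hence abelian by Section 2.1. So $\rho(H_C)$ centralizes $z$. Since $z$ lies in the commutator subgroup of $\rho(H_C)$, we get $z=1$, again by Section 2.1. Proposition~\ref{kernel} concludes the proof.
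\end{pf}

\subsection{Injectivity}

We now show that condition (C) allows us to apply Proposition~\ref{kernel} to the identity.

\begin{lemma}\label{pumping}
Let $t\in G$ and let $x,y$ be vertices of $T$. There is $n_0\geq1$ such that, if $n$ is a positive multiple of $n_0$ and $x\leq t^ny$, then some vertex $z$ satisfies $x\leq t^nz$, $z\leq t^nz$ and $z\leq y$.
\end{lemma}

\begin{pf}
Let $T_0$ be a $t$-cofinite subtree containing $x$ and $y$, with $r$ orbits of vertices. By Corollary~\ref{comp}(4), there is an integer-valued function $\eta$ on the non-fixed vertices of $T_0$ such that $\eta(tz)=\eta(z)+1$. Let $D\geq1$ bound its variation along an edge.

Take a path in $T_0$ from $x$ to $t^ny$. If it contains a fixed vertex, we take this vertex for $z$. Otherwise, provided that $n$ is large, let $z_j$ be its first vertex with $\eta(z_j)\geq\eta(x)+jD$, for $0\leq j\leq r$. Then $\eta(z_j)<\eta(x)+(j+1)D$. Two of these vertices lie in the same orbit, so $z_i\leq t^mz_i$ for some $i$ and some $1\leq m\leq(r+1)D$. If $n$ is divisible by $((r+1)D)!$, then $z=t^{-n}z_i$ works.
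\end{pf}

\begin{lemma}\label{balanced}
If \emph{(C)} holds, the identity of $G$ is balanced.
\end{lemma}

\begin{pf}
Fix a line, an element $g$ centralizing $G^+_{v_1}$, and $h\in G^+_{v_0}$. We must show that $g$ and $h$ commute. By Corollary~\ref{comp}, we may suppose that both are simple and that $h\notin G^+_{v_1}$. The largest $i$ with $v_i\leq t^n\iota(h)$ is then $n$, so the vertices $t^n\iota(h)$ are distinct. Since $g$ commutes with $t^nht^{-n}$ for $n\geq1$, Corollary~\ref{comp}(3) shows that, for all large $n$,
\[ \tau(g)\leq t^n\iota(h)\qquad\text{or}\qquad\tau(h)\leq t^{-n}\iota(g). \]
Take $n$ sufficiently divisible. In the first case, Lemma~\ref{pumping} gives $z\leq t^nz$ with $g\in G^-_{t^nz}$ and $h\in G_z^+$. These subgroups commute, by \eqref{product} if $z=t^nz$ and by (C) otherwise. The second case is the same, with $t^{-1}$ in place of $t$ and $g,h$ exchanged.
\end{pf}

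\begin{lemma}\label{lamps}
Suppose that \emph{(C)} holds, and let $C$ be a class with $A_C\cap B_C\neq1$. Then $G[v_0,v_1]\neq1$ for some line, $A_C\cap[B_C,B_C]=1$, and $H_C/A_CB_C\simeq\Z$.
\end{lemma}

\begin{pf}
We drop the index $C$. By Lemmas~\ref{cocycle} and~\ref{balanced}, $A$ and $B$ commute, so $A\cap B$ is central in $AB$. Let $z$ be any non-trivial element of $A\cap B$, and let $\ell$ be a component of $z$, with endpoints $x<y$. The group $AB$ commutes with $\ell$ and fixes $x$ and $y$, so \eqref{product} gives a morphism $\pi:AB\to G[x,y]$ with $\pi(z)=\ell$.

The group $B$ is generated by the simple elements lying after some vertex of $\tilde C$. One of them has a non-trivial image under $\pi$, so its endpoints are $x,y$ by Corollary~\ref{comp}(3). Hence $x$ lies after a vertex of $\tilde C$. Symmetrically, $y$ lies before a vertex of $\tilde C$, and it follows that $x,y\in\tilde C$. So $G[x,y]$ is contained in $A\cap B$ and is abelian. Since $\pi(z)\neq1$, we get $z\notin[B,B]$. Moreover $y\leq tx$ for some $t\in H$, and $\ell\in G[x,tx]$. This proves the first two assertions. No non-trivial power of $t$ fixes $x$, so $H/AB$ is infinite.

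It remains to see that $H/AB$ is cyclic. Since $C$ is strongly connected, each vertex of $\tilde C$ lies before an $H$-conjugate of $\ell$. Any two such conjugates commute, so their initial vertices are comparable. Therefore any two vertices of $\tilde C$ have a strict upper bound in $\tilde C$.

Let $V$ be the cut formed by the vertices lying over classes strictly greater than $C$. The subtrees $\cT_V[o,\tau]$, $o\in\tilde C$, are permuted by $H$, and the intersection of any two contains a third. Their union is thus an $H$-invariant tree $\cT$, whose vertices are edges of $T$ starting in $\tilde C$. Their intersection is empty, because $\tilde C$ has no greatest vertex. So the geodesics from a base vertex to these subtrees form a ray, whose end is fixed by $H$. Hence the elements of $H$ which are elliptic in $\cT$ form the kernel of a morphism to $\Z$. Such an element fixes a vertex $o\in\tilde C$, so it belongs to $G_o^-\times G_o^+\leq AB$. Thus $H/AB$ is cyclic.
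\end{pf}

\begin{prop}\label{embedding}
If \emph{(C)} holds, then $G$ embeds into a graph product of groups of the form $\Z^{(I)}\wr\Z$. If \emph{(S)} holds, then $\Phi$ is injective.
\end{prop}

\begin{pf}
Take $N_C=H_C$ if $A_C\cap B_C=1$, and $N_C=A_CB_C$ otherwise. In the second case $[B_C,N_C]=[B_C,B_C]$, because $A_C$ commutes with $B_C$. By Lemmas~\ref{balanced} and~\ref{lamps}, Proposition~\ref{kernel} applies to the identity, so $\Psi:G\to W$ is injective. Each $Q_C$ is trivial or infinite cyclic, so each vertex group of $W$ embeds into some $\Z^{(I)}\wr\Z$. Under (S), all the groups $G[v_0,v_1]$ are trivial. Then the second case does not occur, and $\Psi=\Phi$.
\end{pf}

\section{Forbidden subgroups}

\subsection{Ping-pong along a line}

Fix a line $(v,t)$. A vertex $x$ is \emph{incoming} if $x\leq v_n$ for some but not all $n\in\Z$. The least such $n$ is its \emph{level}, and $t$ raises levels by one. Symmetrically, $y$ is \emph{outgoing} if $v_n\leq y$ for some but not all $n$. A cell or a simple element is incoming if its terminal vertex is, and outgoing if its initial vertex is. Every statement below has a mirror version, obtained by reading all words backwards and replacing $t$ with $t^{-1}$.

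\begin{lemma}\label{far}
If $x$ is incoming and $y$ is outgoing, then $t^nx\leq y$ for all sufficiently negative $n$, and $t^nx\not\leq y$ for all sufficiently large $n$.
\end{lemma}

\begin{pf}
Let $j$ be the level of $x$, and let $i$ be the largest integer with $v_i\leq y$. If $n+j\leq i$, then $t^nx\leq v_i\leq y$. Suppose that $n+j>i$ and $t^nx\leq y$. Fix a $t$-cofinite subtree $T_0$ containing $v,x,y$. By Lemma~\ref{twotree}, some $z\in T_0$ lies after $t^nx$ and $v_i$, and before $y$ and $v_{n+j}$. The level of $z$ is $n+j$, and the largest $m$ with $v_m\leq z$ is $i$. The difference $n+j-i$ depends only on the $\langle t\rangle$-orbit of $z$, so it takes only finitely many values.
\end{pf}

\begin{definition}
An \emph{incoming pair} $(g,J)$ consists of an element $g\in\bigcup_nG^-_{v_n}$ and a halfspace $J$ of $X$ bounded by an incoming cell, such that $g^kJ^c\subset J$ for all $k\neq0$ and the halfspaces $t^nJ$, $n\in\Z$, are pairwise disjoint. \emph{Outgoing pairs} are defined symmetrically.
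\end{definition}

\begin{prop}\label{subgroups}
Suppose that the line has an incoming pair. If it also has an outgoing pair, then $G$ contains $\Z\bullet\Z$. If $G[v_0,v_1]\neq1$, then $G$ contains $M$.
\end{prop}

\begin{pf}
Let $(g,J)$ be the incoming pair, let $c$ be the cell bounding $J$, and fix a vertex $\gamma$ of $X$. In both cases we first find $h\in\bigcup_nG^+_{v_n}$ and a union $P$ of one or two halfspaces bounded by outgoing cells, such that $h^kP^c\subset P$ for $k\neq0$ and each vertex of $X$ lies in only finitely many $t^nP$.

In the first case, $(h,P)$ is the outgoing pair. In the second, take a simple element $\ell\in G[v_0,v_1]$ and the $\ell$-invariant cut $V=\{z\mid z\geq\tau(\ell)\}$. By Lemma~\ref{components}, $\ell$ fixes no crossing edge. So it has an axis in $\cT_V[\iota(\ell),\tau(\ell)]$, whose edges are cells lying between $v_0$ and $v_1$. The hyperplanes separating two points of $\langle t\rangle\gamma$ form finitely many $\langle t\rangle$-orbits, and each orbit contains at most one such cell. Choose two edges $d$ and $\ell^md$ of the axis outside these orbits, on either side of the projection of the crossing edge of $\gamma$. Let $h=\ell^m$, and let $P$ be the union of the two halfspaces which they bound and which do not contain $\gamma$. Then $h^kP^c\subset P$ for $k\neq0$, and $\gamma$ lies in no $t^nP$. Any other vertex is separated from $\gamma$ by finitely many hyperplanes, so it lies in finitely many $t^nP$.

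We claim that $t^nJ\cap P=\emptyset$ for large $n$. Let $J'$ be one of the halfspaces forming $P$, bounded by $d'$. For large $n$, the cell $t^nc$ does not lie before $d'$, by Lemma~\ref{far}. If it lay after $d'$, then $c$ would lie between two vertices $v_i<v_j$ and would be transverse to $t^{j-i}c$, whereas $J\cap t^{j-i}J=\emptyset$. So $t^nc$ and $d'$ are not transverse, and one of the four intersections of their halfspaces is empty. For large $n$, the complement of $t^nJ$ contains any given vertex, so it meets both $J'$ and its complement. Also, for a given $\delta\in J$, the vertex $t^n\delta$ is not in $J'$ for large $n$. The empty intersection is therefore $t^nJ\cap J'$, which proves the claim.

For sufficiently negative $n$, there is $i$ such that $t^ngt^{-n}\in G^-_{v_i}$ and $h\in G^+_{v_i}$, with $t^nc$ before $v_i$ and the cells bounding $P$ after $v_i$. Then $t^ngt^{-n}$ commutes with $h$ and preserves $P$, while $h$ preserves $t^nJ$.

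Choose $N\geq1$ such that these conclusions hold for $n\geq N$ and $n\leq-N$ respectively, and such that $\gamma\notin t^nJ\cup t^nP$ for $|n|\geq N$. Let $g_i$ be the conjugate of $g$ by $t^{(4i+1)N}$, and $h_j$ the conjugate of $h$ by $t^{(4j+3)N}$. Lemma~\ref{pingpong} applies to these elements with the sets $t^{(4i+1)N}J$ and $t^{(4j+3)N}P$. They generate the right-angled Artin group in which $g_i$ is adjacent to $h_j$ exactly when $i\leq j$, the $g_i$ are pairwise non-adjacent, and the $h_j$ are pairwise non-adjacent in the first case and pairwise adjacent in the second.

The element $s=t^{4N}$ shifts the indices. Its non-trivial powers act non-trivially on the abelianization of this group, so they do not belong to it, and $\langle g_0,h_0,s\rangle$ is the semidirect product. In the first case it is $\Z\bullet\Z$, with generators $(g_0,h_0,s)$. In the second it is $M$, with generators $(h_0,g_0,s^{-1})$.
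\end{pf}

\subsection{Finding incoming pairs}

We keep the line $(v,t)$. Let $\Gamma$ be generated by $t$ and by the increasing union $\bigcup_nG^-_{v_n}$. The commutator subgroup $\Gamma'$ is contained in this union.

\begin{lemma}\label{hyperbolic}
Let $x$ be an incoming vertex. Let $V$ be a $\Gamma$-invariant cut containing $v$, such that every vertex of $V$ lies after some point of $\Gamma x$. If some $k\in\Gamma'$ is hyperbolic in $\cT_V$, then there is an incoming pair.
\end{lemma}

\begin{pf}
Since $k\in\Gamma'$, the group $\Gamma$ fixes no end of $\cT_V$. Nor does it preserve a bi-infinite geodesic. Indeed, it would then contain a reflection of this geodesic, whose square fixes crossing edges which the reflection moves, contrary to Corollary~\ref{comp}(4).

Let $Y$ be the minimal $\Gamma$-invariant subtree, and set $\cT_n=\cT_V[\iota,v_n]$. The increasing union of the $\cT_n$ is $\Gamma$-invariant, so it contains $Y$. By the assumption on $V$, some edge of $Y$ is a cell whose terminal vertex lies after $x$. Hence $Z_0=Y\cap\bigcap_n\cT_n$ is not all of $Y$. If $Z_0\neq\emptyset$, set $Z=Z_0$. Otherwise $t$ fixes no vertex of $Y$, and we let $Z$ be its axis. In both cases, $Z$ is a proper $t$-invariant subtree of $Y$ containing $Z_0$.

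Let $c$ be an edge of $Y$ with exactly one endpoint in $Z$, and let $\mathfrak h$ be the half-tree of $\cT_V$ bounded by $c$ and disjoint from $Z$. The cell $c$ belongs to some but not all of the $\cT_n$, so it is incoming. In particular the $t^nc$ are distinct, and the $t^n\mathfrak h$ are pairwise disjoint.

The edge $c$ lies on the axis of some $s\in\Gamma$, and we may suppose that $s$ translates towards $\mathfrak h$. The orbit of the repelling end $\xi$ of $s$ has more than two points, so some conjugate $k'$ of $k$ has an axis which does not end at $\xi$. For large $m$, the axis of $g=s^mk's^{-m}\in\Gamma'$ is contained in $\mathfrak h$. Then every non-trivial power of $g$ sends the complement of $\mathfrak h$ into $\mathfrak h$. So $g$ and the halfspace of $X$ corresponding to $\mathfrak h$ form an incoming pair.
\end{pf}

\begin{lemma}\label{nopair}
Suppose that $G[v'_0,v'_1]$ is abelian for every line $(v',t')$, and that $(v,t)$ has no incoming pair.
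\begin{itemize}
\item[$(1)$] If $G^-_{v_0}\neq G^-_{v_1}$, there is an incoming simple element $f$ with $\tau(f)\leq t\iota(f)$.
\item[$(2)$] If $G[v_0,v_1]\neq1$, every incoming simple element belongs to some $G[v_{-n},v_n]$.
\end{itemize}
\end{lemma}

\begin{pf}
By Section 2.5, the first assumption implies that $G[y,y']$ is abelian whenever $y\leq y'$ lie over the same class. We first prove that every incoming component $f$ of an element $k\in\Gamma'$ centralizes $\Gamma'$.

Set $x=\tau(f)$. Let $V$ be the set of vertices lying after some point of $\Gamma x$, and let $V'$ be the set of vertices of $V$ lying before no point of $\Gamma x$. These are $\Gamma$-invariant cuts, and $v\in V$. By Lemma~\ref{hyperbolic}, every element of $\Gamma'$ is elliptic in $\cT_V$, and also in $\cT_{V'}$ if $v\in V'$. If $v\notin V'$ the latter is still true, because $G^-_{v_n}$ fixes $\cT_{V'}[v_n,\tau]$.

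Let $k'\in\Gamma'$. The group $\langle k,k'\rangle$ fixes a crossing edge $e$ for $V$ and a crossing edge $e'$ for $V'$. By Lemma~\ref{components}, $f$ lies before or after each of them. Since $x\in V\setminus V'$, it lies after $e$ and before $e'$. Set $y=\tau(e)$ and $y'=\iota(e')$. Then $y\in V$ and $y'\in V\setminus V'$, so $sx\leq y\leq x\leq y'\leq s'x$ for some $s,s'\in\Gamma$. Thus $y$ and $y'$ lie over the same class, and $f$ belongs to the abelian group $G[y,y']$. As $k'$ fixes $y$ and $y'$, it commutes with $f$ by \eqref{product}.

For (1), take $g\in G^-_{v_1}\setminus G^-_{v_0}$. The commutator $k=g^{-1}tgt^{-1}$ belongs to $G^-_{v_2}\setminus G^-_{v_1}$, so it has an incoming component $f$. This component commutes with $tkt^{-1}$, hence with $tft^{-1}$. Comparing levels shows that $t\tau(f)\not\leq\tau(f)$, so $f$ lies before $tft^{-1}$ by Corollary~\ref{comp}(3).

For (2), take a simple element $\ell\in G[v_0,v_1]$ and set $\ell_n=t^n\ell t^{-n}$. This is an incoming component of $\ell_n\ell_{n+1}^{-1}\in\Gamma'$, so it centralizes $\Gamma'$. Let $g$ be an incoming simple element. Modulo $\Gamma'$, it equals $t^{-m}gt^m$, which commutes with $\ell_n$ for large $m$. Hence $g$ commutes with every $\ell_n$. For sufficiently negative $n$ we have $\tau(g)\not\leq\tau(\ell_n)$, so $g$ lies after $\ell_n$ by Corollary~\ref{comp}(3).
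\end{pf}

\subsection{Proofs of the main theorems}

\begin{pf}[Proof of Theorem~\ref{mainRAAG}]
The implication $(iv)\Rightarrow(ii)$ is Proposition~\ref{embedding}, and $(ii)\Rightarrow(i)$ is clear. The group $\Z\wr\Z$ is solvable and non-abelian, and $\Z\bullet\Z$ is not residually finite, so $(i)\Rightarrow(iii)$ follows from Section 2.1.

Assume $(iii)$. By \eqref{wreath}, $G[v_0,v_1]$ is trivial for every line. Suppose that a line violates (S). If it had no incoming pair, Lemma~\ref{nopair}(1) would give a line $(\iota(f),t)$ with $1\neq f\in G[\iota(f),t\iota(f)]$. So it has an incoming pair, and symmetrically an outgoing pair. By Proposition~\ref{subgroups}, $G$ contains $\Z\bullet\Z$, a contradiction. This proves $(iv)$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{mainRF}]
The implication $(iv)\Rightarrow(ii)$ is Proposition~\ref{embedding}, and $(ii)\Rightarrow(i)\Rightarrow(iii)$ follows from Section 2.1.

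Assume $(iii)$. By Theorem~\ref{mainRAAG}, a non-abelian diagram group contains $\Z\wr\Z$ or $\F_2$, since $\F_2$ embeds into $\Z\bullet\Z$ and into every non-abelian subgroup of a right-angled Artin group. By \eqref{wreath}, the diagram group $G[v_0,v_1]$ is therefore abelian for every line.

Suppose that a line $(v,t)$ violates (C). Passing to components, we find non-commuting simple elements $g\in G^-_{v_1}$ and $h\in G^+_{v_0}$. Then $g\notin G^-_{v_0}$ and $h\notin G^+_{v_1}$, so $g$ is incoming and $h$ is outgoing. Since $G$ does not contain $\Z\bullet\Z$, Proposition~\ref{subgroups} allows us to suppose, up to symmetry, that there is no incoming pair. Let $f$ be given by Lemma~\ref{nopair}(1), and consider the line $(v',t)$ with $v'=\iota(f)$. We have $f\in G[v'_0,v'_1]$ and $G$ does not contain $M$. So this line has neither an incoming nor an outgoing pair, by Proposition~\ref{subgroups} and its mirror version.

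Since $v'_n<t^n\tau(f)\leq v'_{n+1}$, Lemma~\ref{far}, applied to $(v,t)$, $\tau(f)$ and $\iota(h)$, shows that $h$ is outgoing for $(v',t)$. By the mirror version of Lemma~\ref{nopair}(2), $h\in G[v'_{-n},v'_n]$ for some $n$. In particular $v_0\leq v'_n$. Also $v'_0\leq v_m$ for some $m$, as $f$ is incoming. Thus $v'_{i-m}\leq v_i\leq v'_{i+n}$ for all $i$, and the two lines have the same incoming vertices. Lemma~\ref{nopair}(2) now applies to $g$ and $(v',t)$. After increasing $n$, both $g$ and $h$ belong to $G[v'_{-n},v'_n]$. This group is abelian, because $(v'_{-n},t^{2n})$ is a line. This contradiction proves $(iv)$.
\end{pf}

\subsection{The lists cannot be shortened}

\begin{ex}\label{bullet}
By \cite[Lemma 8.5]{GS97}, or \cite[Example 5.10]{Gen18}, we have $\Z\bullet\Z\simeq D(\cP,a_1b_1)$ for
\[ \cP=\left\langle \begin{array}{c} a_1,a_2,a_3,\\ b_1,b_2,b_3,p\end{array} \ \middle|\ \begin{array}{l} a_1=a_2,\ a_2=a_3,\ a_3=a_1,\ a_1=a_1p,\\ b_1=b_2,\ b_2=b_3,\ b_3=b_1,\ b_1=pb_1\end{array}\right\rangle. \]
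A diagram group contains $\Z\wr\Z$ if and only if the middle word of some pumping triple has a non-trivial diagram group \cite[Theorem 24]{GS99}. Here the words equal to $a_1b_1$ are the $a_ip^nb_j$, so such a middle word is a power of $p$, to which no relation applies. Hence $\Z\bullet\Z$ does not contain $\Z\wr\Z$. With Lemma~\ref{finite}, this disproves \cite[Conjecture 6.1]{Gen18}.

Contrary to what is stated in \cite[Example 3.17]{Gen18}, the complex $S(\cP,a_1b_1)$ is not special. The edges $(\emptyset,a_1p\to a_1,b_1)$ and $(a_1,pb_1\to b_1,\emptyset)$ start at the same vertex and span no square there, although their hyperplanes cross. This inter-osculation is the one described in condition $(iv)$ of \cite[Theorem 1.2]{Gen18}, provided that the outer words $a,b$ in that condition are allowed to be empty.
\end{ex}

Since $\Z\wr\Z$ is a residually finite diagram group, neither group can be omitted from Theorem~\ref{mainRAAG}$(iii)$. The same is true of the four groups in Theorem~\ref{mainRF}$(iii)$.

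\begin{prop}\label{minimal}
The groups $\Z\bullet\Z$, $M$, $\F_2\wr\Z$ and $(\Z\wr\Z)\wr\Z$ are diagram groups, and none of them embeds into another.
\end{prop}

\begin{pf}
Free groups are diagram groups, and the class of diagram groups is closed under wreath products with $\Z$ \cite{GS97,GS99}. For $M$ we use \cite[Theorem 3.3]{GS06b}. Given a set $E$ of letters, consider the right-angled Artin group whose generators are the edges of $T$ labelled in $E$, two of them commuting when one lies before the other. Then its semidirect product with $G$ is a diagram group. For $\langle a,b,p\mid a=ap,\ b=pb\rangle$ and the base word $ab$, the edges of $T$ are $a_n:\iota\to v_n$, $p_n:v_{n-1}\to v_n$ and $b_n:v_n\to\tau$, where $n\in\Z$, and $G=\Z$ shifts the indices. Taking $E=\{p,b\}$ gives $M$.

The last three groups contain $\Z\wr\Z$, so they do not embed into $\Z\bullet\Z$. The first three contain $\F_2$, so they do not embed into $(\Z\wr\Z)\wr\Z$. The commutator subgroup of $(\Z\wr\Z)\wr\Z$ is solvable and non-abelian, while those of $M$ and $\F_2\wr\Z$ lie in right-angled Artin groups, so it embeds into neither.

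The commutator subgroups of $\Z\bullet\Z$ and $\F_2\wr\Z$ contain $\F_2\times\F_2$. That of $M$ lies in a right-angled Artin group whose vertices are partitioned into a clique and an independent set. Such a graph has no induced square, so the group does not contain $\F_2\times\F_2$ \cite{Kam}. Hence neither $\Z\bullet\Z$ nor $\F_2\wr\Z$ embeds into $M$.

Finally, let $B$ be the base of $\F_2\wr\Z$. If $1\neq u\in B$ and $s\notin B$, then $u$ commutes with $s^nus^{-n}$ for large $n$, but not with $s$. So every non-abelian free subgroup lies in $B$, and so does the centralizer of every non-trivial element of $B$. An embedding of $\Z\bullet\Z$ or $M$ would thus send $b$, $t$ and then $a$ into $B$. This is impossible, as $B$ is residually finite.
\end{pf}

\section{Some open questions}

Our proofs use repeatedly that the components of an element of $G$ belong to $G$. This fails for subgroups, and we do not know whether the theorems survive.

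\begin{question}
Does a finitely generated subgroup of a diagram group embed into a right-angled Artin group as soon as it contains neither $\Z\wr\Z$ nor $\Z\bullet\Z$?
\end{question}

The special cube complex provided by Theorem~\ref{mainRAAG} is a cover of a Salvetti complex, and it need not be a Squier complex.

\begin{question}
Is there an algebraic characterization of the fundamental groups of special Squier complexes?
\end{question}

\end{document}
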